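\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}[1]{\left\| #1\right\|_{osc}}
\newcommand{\unif}[1]{\left\| #1\right\|_{\infty}}

\title{On uniform approximation of c\`adl\`ag paths\\
with minimal total variation:\\ a short proof by a Lipschitz envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\L ochowski proved that the least total variation of a function lying within
$c/2$ of a real c\`adl\`ag function $f$ is the truncated variation of $f$, and
that an optimal function is, up to a constant, the difference of the upward and
downward truncated variations. We give a short proof of this theorem, including
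its uniqueness and continuity assertions. The optimal function is written down
in one formula, as a Lipschitz envelope of $f$ with time measured by the
truncated variation itself. No stopping times or passage from step functions to
their limits are needed. We also recover the adapted approximations of processes
with c\`adl\`ag trajectories.
\end{abstract}

\section{Introduction}

The trajectories of a real c\`adl\`ag process often have infinite total
variation; Brownian motion is the standard example. Each trajectory can
nevertheless be followed, within any positive tolerance, by a function of finite
variation. One would like to know how much variation this costs.

Fix a c\`adl\`ag function $f:[a;b]\to\R$ and a number $c>0$. Write
$x_+=\max\{x,0\}$ and $\Delta_i f=f(t_i)-f(t_{i-1})$. The \emph{truncated
variation} of $f$ and its \emph{upward} and \emph{downward} versions, which go
back to \cite{L08,L11}, are
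\begin{align*}
TV^c(f,[a;t])&=\sup\sum_{i=1}^n\left(|\Delta_i f|-c\right)_+,\\
UTV^c(f,[a;t])&=\sup\sum_{i=1}^n\left(\Delta_i f-c\right)_+,\qquad
DTV^c(f,[a;t])=\sup\sum_{i=1}^n\left(-\Delta_i f-c\right)_+ .
\end{align*}
The suprema run over all $n$ and all $a\le t_0<\dots<t_n\le t$. With $c=0$ the
first formula gives the total variation $TV$. For a function $h$ on $[a;b]$ let
$\unif{h}=\sup_s|h(s)|$ and $\osc{h}=\sup_{s,u}|h(s)-h(u)|$.

The \emph{first problem} is to minimise the total variation of $f+h$ subject to
$\unif{h}\le c/2$. In the \emph{second problem} the constraint is $\osc{h}\le c$.
The main theorem of \L ochowski \cite{L} solves both. It states that for every
$t\in[a;b]$
\begin{equation}\label{main1}
\min_{\unif{h}\le c/2}TV(f+h,[a;t])=\min_{\osc{h}\le c}TV(f+h,[a;t])
=TV^c(f,[a;t])<\infty
\end{equation}
and
\begin{equation}\label{main2}
TV^c(f,[a;t])=UTV^c(f,[a;t])+DTV^c(f,[a;t]).
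\end{equation}
Exactly one function vanishing at $a$ solves the second problem for all $t$ at
once, namely
\begin{equation}\label{main3}
h^{0,c}(t)=f(a)+UTV^c(f,[a;t])-DTV^c(f,[a;t])-f(t).
\end{equation}
If $c\le\osc{f}$, then exactly one function solves the first problem for all $t$
at once, namely
\begin{equation}\label{main4}
h^c=\alpha_0+h^{0,c},\qquad
\alpha_0=-\inf_{s\in[a;b]}h^{0,c}(s)-\tfrac12\osc{h^{0,c}}.
\end{equation}
Both solutions are c\`adl\`ag and can jump only where $f$ does. Finally, $UTV^c$
and $DTV^c$ are separately minimal: they bound from below the two monotone parts
of every competitor $f+h$. We prove all of these statements. The formulas for
Brownian motion with drift, which \cite{L} derives as an application, are not
treated here.

The earlier proofs first construct an approximating function and then compute
its variation. In \cite{L}, and in the later version \cite{L13}, the interval is
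cut at the successive times at which $f$ moves by $c$ from its running maximum or
minimum. The approximation is defined piece by piece and shown to be optimal case
by case. A separate argument, based in \cite{L} on a recursion adapted from
\cite{L11}, identifies its variation with $TV^c$. \L ochowski and Ghomrasni
\cite{LG} relate the theorem to the play operator of hysteresis theory and extend
it to regulated functions and time-dependent boundaries. They carry out the
piecewise construction for step functions and then pass to the limit. The same
two steps are used in \cite{L17} to express $TV^c$ through numbers of segment
crossings.

We proceed in the opposite order. We start from $V(t)=TV^c(f,[a;t])$ and put
\begin{equation}\label{env}
f^c(t)=\frac c2+\inf_{s\in[a;b]}\bigl\{f(s)+|V(t)-V(s)|\bigr\}.
\end{equation}
The variation of this function is at most $V$ by construction, and its distance
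from $f$ is at most $c/2$ by the definition of $V$. The equality case of the
elementary lower bound then gives (\ref{main2}) and (\ref{main3}).

\begin{rem}
The infimum in (\ref{env}) is the classical formula for Lipschitz extension due
to McShane \cite{McS} and Whitney \cite{Wh}, used with the pseudometric
$|V(t)-V(s)|$. It is folklore that this formula turns a function which is
Lipschitz up to an additive error $c$ into a Lipschitz function within $c/2$.
Measuring time by variation is the idea of arc-length parametrisation, and
truncated variation is used in that spirit, for a different purpose, in \cite{G}.
The inequalities in Lemma \ref{lower} are a form of the lower bounds in
\cite{L,LG}, and (\ref{key}) is a case of the known superadditivity of truncated
variation. The contribution of this note is to combine these into a proof of the
theorem, which we have not seen done elsewhere. No result of the papers on
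truncated variation is assumed.
\end{rem}

Section 2 contains the proof. Equalities (\ref{main1}) and (\ref{main2}) are
obtained in Subsections 2.1 and 2.2, uniqueness and separate minimality in
Subsection 2.3, and the continuity properties in Subsection 2.4. Subsection 2.5
records two extensions. Section 3 turns to stochastic processes.

\section{Truncated variations of a c\`adl\`ag function and their optimality}

\subsection{Notation and the lower bound}

Throughout this section we abbreviate
\[
V(t)=TV^c(f,[a;t]),\qquad U(t)=UTV^c(f,[a;t]),\qquad D(t)=DTV^c(f,[a;t]).
\]
These functions are non-decreasing and vanish at $a$. All summands in their
definitions are non-negative, so it suffices to use \emph{partitions} of $[a;t]$,
that is, sequences with $t_0=a$ and $t_n=t$. Note that $\unif{h}\le c/2$ implies
$\osc{h}\le c$.

\begin{lem}\label{lower}
Let $g:[a;b]\to\R$ satisfy $\osc{g-f}\le c$, and let $t\in[a;b]$. Then
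\begin{equation}\label{two}
\begin{aligned}
2U(t)&\le TV(g,[a;t])+\bigl(g(t)-g(a)\bigr),\\
2D(t)&\le TV(g,[a;t])-\bigl(g(t)-g(a)\bigr),
\end{aligned}
\end{equation}
and
\begin{equation}\label{chain}
V(t)\le U(t)+D(t)\le TV(g,[a;t]).
\end{equation}
If moreover $TV(g,[a;t])\le V(t)<\infty$, then equality holds throughout
(\ref{chain}) and
\[
g(t)-g(a)=U(t)-D(t).
\]
\end{lem}

\begin{proof}
For any partition of $[a;t]$ we have $|\Delta_if-\Delta_ig|\le c$, hence
\[
2(\pm\Delta_if-c)_+\le 2(\pm\Delta_ig)_+=|\Delta_ig|\pm\Delta_ig .
\]
Summing over $i$ gives (\ref{two}). Adding the two inequalities in (\ref{two})
gives the right half of (\ref{chain}). The left half follows from
$(|x|-c)_+=(x-c)_++(-x-c)_+$.

If $TV(g,[a;t])\le V(t)<\infty$, all terms of (\ref{chain}) are equal. The two
inequalities in (\ref{two}) then add up to an equality, so each is an equality.
Subtracting them gives the last assertion.
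\end{proof}

A c\`adl\`ag function on $[a;b]$ is a uniform limit of step functions with
finitely many steps \cite[Section 12, Lemma 1]{B}. Taking such a step function
$g$ with $\unif{g-f}\le c/2$ in (\ref{chain}), we see that $V$, $U$ and $D$ are
finite.

\subsection{The first problem}

Let $f^c$ be given by (\ref{env}). The next lemma is the heart of the proof.

\begin{lem}\label{upper}
We have $\unif{f^c-f}\le c/2$ and
\[
|f^c(t)-f^c(u)|\le|V(t)-V(u)|\qquad\text{for all }t,u\in[a;b].
\]
\end{lem}

\begin{proof}
For $s<t$, appending the point $t$ to a partition of $[a;s]$ shows that
$V(t)\ge V(s)+|f(t)-f(s)|-c$. Hence
\begin{equation}\label{key}
|f(t)-f(s)|\le|V(t)-V(s)|+c\qquad\text{for all }s,t\in[a;b].
\end{equation}
So every term under the infimum in (\ref{env}) is at least $f(t)-c$, while the
term with $s=t$ equals $f(t)$. This is the first assertion. Replacing $t$ by $u$
changes every term, and therefore the infimum, by at most $|V(t)-V(u)|$.
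\end{proof}

\begin{thm}\label{thm}
For every $t\in[a;b]$,
\[
TV(f^c,[a;t])=V(t)=U(t)+D(t)\qquad\text{and}\qquad f^c(t)=f^c(a)+U(t)-D(t).
\]
In particular (\ref{main1}) and (\ref{main2}) hold, and $f^c-f$ attains both
minima for all $t$.
\end{thm}

\begin{proof}
Since $V$ is non-decreasing and $V(a)=0$, Lemma \ref{upper} gives
$TV(f^c,[a;t])\le V(t)$. The equalities now follow from the last part of Lemma
\ref{lower} with $g=f^c$. The function $f^c-f$ is admissible in both problems,
and by (\ref{chain}) no admissible function does better.
\end{proof}

\subsection{The second problem and its relation to the first}

By Theorem \ref{thm}, the function $h^{0,c}=f(a)+U-D-f$ differs from $f^c-f$ by
a constant. Thus $h^{0,c}(a)=0$, $\osc{h^{0,c}}\le c$, and
$TV(f+h^{0,c},[a;t])=V(t)$ for all $t$. It remains to compare $h^{0,c}$ with
other admissible functions.

\begin{corollary}\label{second}
Let $\osc{h}\le c$ and $g=f+h$.
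\begin{enumerate}
\item[(i)] If $TV(g,[a;t])\le V(t)$ for all $t$, then $h=h(a)+h^{0,c}$.
\item[(ii)] If $g=g(a)+g_U-g_D$, where $g_U$ and $g_D$ are non-negative and
non-decreasing, then $g_U\ge U$ and $g_D\ge D$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), Lemma \ref{lower} gives $g=g(a)+U-D$, which is the assertion. In
case (ii), we have $TV(g,[a;t])\le g_U(t)+g_D(t)$ and $g(t)-g(a)=g_U(t)-g_D(t)$.
Insert these into (\ref{two}).
\end{proof}

\begin{corollary}\label{first}
Let $c\le\osc{f}$. Then $h^c=f^c-f$ is the only function $h$ with
$\unif{h}\le c/2$ and $TV(f+h,[a;t])\le V(t)$ for all $t$. It is given by
(\ref{main4}).
\end{corollary}

\begin{proof}
Put $c'=\osc{h^{0,c}}\le c$. We claim that $c'=c$. If $V(b)=0$, then
$h^{0,c}=f(a)-f$ and $c'=\osc{f}\ge c$. If $V(b)>0$, take any partition of
$[a;b]$ for which $S=\sum_i(|\Delta_if|-c)_+$ is positive. At least one summand
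of $S$ is positive, so
\[
V(b)=TV(f+h^{0,c},[a;b])\ge\sum_i(|\Delta_if|-c')_+\ge S+(c-c').
\]
Since $S$ can be arbitrarily close to $V(b)$, again $c'\ge c$.

By Corollary \ref{second}(i), any $h$ as in the statement equals
$\alpha+h^{0,c}$ for some constant $\alpha$. The range of $h^{0,c}$ has diameter
$c$, so only one translate of it fits into $[-c/2;c/2]$. This forces
$\alpha=-\inf h^{0,c}-c/2=\alpha_0$.
\end{proof}

\begin{rem}
By uniqueness, for $c\le\osc{f}$ the envelope (\ref{env}) is the function
constructed with stopping times in \cite{L}. For $c>\osc{f}$ we have $V\equiv0$,
and the optimal functions $f+h$ in the first problem are the constants in
$[\sup f-c/2;\inf f+c/2]$. Formula (\ref{env}) selects the largest of them, and
(\ref{main4}) selects the middle one.
\end{rem}

\subsection{Continuity properties of the solutions}

The continuity assertions follow from one estimate for $V$.

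\begin{lem}\label{local}
Let $a\le s<t\le b$, and suppose that
$\varepsilon=\sup_{u,v\in[s;t)}|f(u)-f(v)|\le c$. Then
\[
V(t)-V(s)\le|f(t)-f(s)|+2\varepsilon .
\]
\end{lem}

\begin{proof}
Take a partition $t_0<\dots<t_n$ of $[a;t]$, and let $k$ be the last index with
$t_k\le s$. Comparing with the sequence $t_0,\dots,t_k,s$, we get
\[
\sum_{i=1}^{k+1}(|\Delta_if|-c)_+\le V(s)+|f(t_{k+1})-f(s)|.
\]
If $k+1=n$, this is the required bound for the whole sum. Otherwise
$t_{k+1},\dots,t_{n-1}$ lie in $(s;t)$. Then
$|f(t_{k+1})-f(s)|\le\varepsilon$, the summands with $k+1<i<n$ vanish, and the
last summand is at most $|f(t)-f(s)|+\varepsilon$.
\end{proof}

\begin{thm}\label{reg}
The functions $V$, $U$, $D$ and $f^c$ are c\`adl\`ag, and their jumps at any
$t\in(a;b]$ are at most $|f(t)-f(t-)|$ in absolute value. Consequently $f^c-f$
and $h^{0,c}$ are c\`adl\`ag and are continuous wherever $f$ is.
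\end{thm}

\begin{proof}
In Lemma \ref{local} we have $\varepsilon\to0$ both as $t\downarrow s$ and as
$s\uparrow t$, because $f$ is c\`adl\`ag. The first limit gives $V(s+)=V(s)$, and
the second gives $V(t)-V(t-)\le|f(t)-f(t-)|$. Since $U$ and $D$ are
non-decreasing with sum $V$, the increments of $U$, $D$ and $f^c=f^c(a)+U-D$ are
bounded in absolute value by those of $V$. The assertions follow.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\subsection{Further remarks}

\begin{rem}
In Subsections 2.1 and 2.2 the c\`adl\`ag property served only to show that $V$
is finite. Theorem \ref{thm} therefore holds for every real function $f$ with
$V(b)<\infty$. The tolerance $c/2$ may also be replaced by an arbitrary function
$r\ge0$. In the definitions of $V$, $U$ and $D$, replace $c$ in the $i$-th
summand by $r(t_{i-1})+r(t_i)$, and replace (\ref{env}) by
\[
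\inf_{s\in[a;b]}\bigl\{f(s)+r(s)+|V(t)-V(s)|\bigr\}.
\]
If $V(b)<\infty$, the proofs of Lemmas \ref{lower} and \ref{upper} go through
with the constraint $|g-f|\le r$ and with $r(s)+r(t)$ in place of $c$ in
(\ref{key}). This gives the optimal function for time-dependent boundaries found
in \cite{LG}, together with its representation through $U-D$, with no regularity
assumption on $f$ or $r$.
\end{rem}

\begin{rem}
It is asked in \cite[Section 1]{L13} whether truncated variation is an attained
lower bound for functions with values in other metric spaces. This is so for
c\`adl\`ag functions with values in $\R^N$ with the maximum norm. Define $V$
using this norm. Every coordinate of $f$ then satisfies (\ref{key}) with the same
$V$. Applying (\ref{env}) to each coordinate gives a function within $c/2$ of $f$
whose variation on $[a;t]$ is at most $V(t)$. The reverse inequality holds for
every function within $c/2$ of $f$, by the triangle inequality.
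\end{rem}

\section{Application to processes with c\`adl\`ag trajectories}

Let $X=(X_t)_{t\in[a;b]}$ be a real process with c\`adl\`ag trajectories. By
right-continuity, the suprema defining its truncated variations on $[a;t]$ may be
restricted to partitions with rational interior points. These variations are
therefore adapted to the natural filtration of $X$, and so is
\[
X^{i,c}_t=UTV^c(X,[a;t])-DTV^c(X,[a;t]).
\]
By Section 2, $X^{i,c}$ is c\`adl\`ag, and its increments are within $c$ of those
of $X$. Among all processes with the latter property that start from $0$, it is
the only one whose variation is minimal on every interval $[a;t]$.

The solution of the first problem need not be adapted, since its initial value in
(\ref{env}) depends on the whole trajectory. An adapted substitute is built in
\cite{L} from a second family of stopping times. It can also be read off from
Theorem \ref{thm}.

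\begin{corollary}
There is a c\`adl\`ag process $\tilde X^c$, adapted to the natural filtration of
$X$, such that $\tilde X^c_a=X_a$, $\|\tilde X^c-X\|_\infty\le c/2$ and
\[
TV(\tilde X^c,[a;t])\le TV^c(X,[a;t])+c/2\qquad\text{for all }t\in[a;b].
\]
\end{corollary}

\begin{proof}
Extend $X$ to a c\`adl\`ag process $Y$ on $[a-2;b]$ by giving it the value
$X_a+c/2$ on $[a-2;a-1)$ and the value $X_a-c/2$ on $[a-1;a)$. Let $Y^c$ be the
envelope (\ref{env}) of $Y$, and let $\tilde X^c$ be its restriction to $[a;b]$.
By Theorem \ref{reg} and Lemma \ref{upper}, $\tilde X^c$ is c\`adl\`ag and within
$c/2$ of $X$.

Since $TV^c(Y,[a-2;a])=0$, the function $Y^c$ is constant on $[a-2;a]$. This
constant is within $c/2$ of both $X_a+c/2$ and $X_a-c/2$, so it equals $X_a$.
Theorem \ref{thm} now gives
\[
\tilde X^c_t=X_a+UTV^c(Y,[a-2;t])-DTV^c(Y,[a-2;t]),
\]
which is adapted, and $TV(\tilde X^c,[a;t])=TV^c(Y,[a-2;t])$. Finally, take a
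partition of $[a-2;t]$ and move all its points lying to the left of $a$ to $a$.
This changes at most one summand $(|\Delta_iY|-c)_+$, and changes it by at most
$c/2$. Hence $TV^c(Y,[a-2;t])\le TV^c(X,[a;t])+c/2$.
\end{proof}

\end{document}
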